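\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\order}{{\mathcal O}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Every stable initial-boundary value problem has a first-order hyperbolic relaxation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that stability of an evolution problem is enough to guarantee that it can be approximated by first-order symmetric hyperbolic systems. The problem may have any order, any number of space dimensions, variable coefficients, and general local boundary conditions. For every linear problem that is well posed in $L^2$, we construct relaxations that converge for all $L^2$ data and are uniformly stable, with the growth rate of the original problem. For fully nonlinear systems with nonlinear boundary conditions, we prove convergence at an algebraic rate to any smooth solution whose linearization satisfies an a priori estimate, even one that loses derivatives. Neither result assumes an energy, a symmetrizer, or a sign condition. In general the number of auxiliary variables grows as the approximation is refined. We show that it can be kept fixed for large classes of linear and nonlinear problems.
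\end{abstract}

\section{Introduction}

Solutions of parabolic and dispersive partial differential equations (PDEs) can often be approximated by solutions of first-order hyperbolic systems, in which signals travel at finite speed. Such an approximation is called a \emph{hyperbolic relaxation} or \emph{hyperbolization}. Beginning with the heat equation \cite{cattaneo,vernotte}, hyperbolizations were found one equation at a time. Ketcheson and Biswas \cite{kb} then gave a systematic construction, proved its stability for $\partial_t u\pm\partial_x^m u=0$, and conjectured that it is stable for other linear and nonlinear equations whenever the original equation is. Behind this conjecture lies the basic question of the subject: does every stable evolution problem have a convergent hyperbolization?

In this work we answer that question affirmatively, for problems with boundary conditions as well as periodic ones. We do not use the particular system of \cite{kb}; Section~\ref{sec:fourth} shows a difficulty that it meets at a boundary. In Section~\ref{sec:general} we introduce a hyperbolic system whose principal part and boundary condition have the same form for all problems. The PDE to be approximated, together with its boundary conditions, enters only through algebraic terms. In Section~\ref{sec:linear} we use this system to treat all well-posed linear problems, and in Section~\ref{sec:nonlinear} we treat nonlinear problems. Section~\ref{sec:examples} contains examples, and Section~\ref{sec:discussion} lists some open questions.

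Our goal is to determine the range of problems that can be hyperbolized. We have not tried to minimize the characteristic speeds or the number of variables, and we make no claim about computational efficiency.

\subsection{Prior work and motivation}

Convergence is now known for a number of specific families. Duch\^ene \cite{duchene} treated the Serre-Green-Naghdi equations, and Duch\^ene, Duran \& Msheik \cite{ddm} gave a theory of singular limits that covers several water wave models. Giesselmann \& Ranocha \cite{gr} used the relative energy method to prove convergence to smooth periodic solutions of the Benjamin-Bona-Mahony, Korteweg-de Vries (KdV), Kawahara and Kuramoto-Sivashinsky (KS) equations. There are related results for diffusive-dispersive and fourth-order equations \cite{bdr1,bdr2,glrs} and for the nonlinear Schr\"odinger (NLS) equation \cite{mbkr}. Each of these analyses uses a known energy structure.

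The treatment of boundaries is one of the standard motivations for hyperbolization \cite{besse,kb}. For relaxation approximations of \emph{first-order} systems there is a theory of boundary conditions, based on the generalized Kreiss condition \cite{yong,zy,cy}. We are not aware of a general convergence result for higher-order problems with boundaries.

Several of our tools are borrowed. We relax a constraint by means of damped waves, as in artificial compressibility \cite{chorin} and in the hyperbolic relaxation of elliptic equations \cite{ruter}, and we impose boundary conditions by a penalty \cite{babuska}. The linear theory uses the Yosida approximation \cite{pazy} and the construction of quasicentral approximate units from operator algebras \cite{arveson,ap}. The general nonlinear construction is a continuous Landweber iteration \cite{tautenhahn} on a growing time interval, and its analysis uses H\"older stability in the manner of de Hoop, Qiu \& Scherzer \cite{hqs}. The construction with a fixed number of variables uses a pseudoparabolic regularization \cite{st}. The principle that linearized stability should imply convergence to smooth solutions goes back to Strang \cite{strang}.

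\subsection{A Fourth-Order Problem on an Interval}\label{sec:fourth}

Consider
\begin{align}\label{fourth}
\partial_t u+\partial_x^4u=0\quad(0<x<1),\qquad u=\partial_x^3u=0\quad\text{at }x=0,1.
\end{align}
This problem is well posed in $L^2$ (see Section~\ref{sec:ex-linear}). The hyperbolization of \cite{kb}, with $q_j\approx\partial_x^ju$, consists of two acoustic pairs:
\begin{align*}
\partial_tq_0+\partial_xq_3&=0, & \tau\partial_tq_1-\partial_xq_2&=-q_3,\\
\tau\partial_tq_3+\partial_xq_0&=q_1, & \tau\partial_tq_2-\partial_xq_1&=-q_2.
\end{align*}
Each pair has one incoming characteristic at each endpoint. The obvious boundary conditions $q_0=q_3=0$ give two conditions for the first pair and none for the second. Moreover, \eqref{fourth} has no $L^2$ energy inequality that could suggest a better choice. For $e$ satisfying the boundary conditions,
$$-\int_0^1e\,\partial_x^4e\,dx=-\int_0^1(\partial_x^2e)^2\,dx+\big[\partial_xe\,\partial_x^2e\big]_0^1,$$
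and the last term can be made arbitrarily large while $e$ stays bounded in $H^2$. A general theory must therefore work from well-posedness alone.

The main contributions of this work are:
\begin{itemize}
\item uniformly stable and convergent hyperbolizations of every well-posed linear problem (Theorem~\ref{thm:linear});
\item convergent hyperbolizations of fully nonlinear problems, assuming only that the solution is smooth and linearly stable (Theorem~\ref{thm:general});
\item a hyperbolization of fixed size, with error $\order(\tau)$, for nonlinear problems whose linearization satisfies an energy inequality (Theorem~\ref{thm:energy}).
\end{itemize}

\section{A general approach to hyperbolization with boundaries}\label{sec:general}

Throughout, $\Omega\subset\real^d$ is a bounded domain with smooth boundary and outer normal $\nu$, or else the torus, in which case all boundary terms are absent. Functions take values in a finite-dimensional Euclidean space $\EE$; complex equations are written as real systems. We write $\ip{\cdot}{\cdot}$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Omega)$, and $\|\cdot\|_\partial$ for the norm of $L^2(\partial\Omega)$. Let $J^kv=(\partial^\alpha v)_{|\alpha|\le k}$, so that $\|v\|_k=\|J^kv\|$ is the norm of $H^k(\Omega)$. We fix an integer $M\ge1$ and put $J=J^M$.

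We introduce variables $q_\alpha\approx\partial^\alpha u$ for $|\alpha|\le M$. With $1_i$ the $i$th unit multi-index, the constraints that they should satisfy are $Gq=0$, where
$$(Gq)_{\alpha,i}=\partial_iq_\alpha-q_{\alpha+1_i},\qquad|\alpha|<M,\quad1\le i\le d.$$
The domain of $G$ consists of those $q\in L^2$ with $q_\alpha\in H^1$ for $|\alpha|<M$. Then $G$ is closed and $\ker G=JH^M$. Its adjoint is
$$(G^*p)_\alpha=-\dv p_\alpha-\sum_{i:\,\alpha_i\ge1}p_{\alpha-1_i,i},$$
where $p_\alpha=0$ for $|\alpha|=M$. The domain of $G^*$ is defined by $\dv p_\alpha\in L^2$ and $p_\alpha\cdot\nu=0$. All of our approximations are built from the system
\begin{subequations}\label{hyp}
\begin{align}
D\partial_tq+G^*p+N(t,x,q)&=0,\\
\eta^2\partial_tp-Gq+\eta p&=0,\\
p_\alpha\cdot\nu&=0\quad\text{on }\partial\Omega.
\end{align}
\end{subequations}
Here $\eta>0$, the matrix $D$ multiplies $q_\alpha$ by a constant $D_\alpha>0$, and $N$ is continuous in $t$ and globally Lipschitz in $q$. No derivatives appear in $N$.

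In the principal part of \eqref{hyp}, each pair $(q_\alpha,p_\alpha)$ satisfies the equations of acoustics in a rigid container. Thus \eqref{hyp} is symmetric hyperbolic, and its speed of propagation is at most $\max_\alpha(\eta^2D_\alpha)^{-1/2}$. In the energy norm
$$\|(q,p)\|_E^2=\ip{Dq}{q}+\eta^2\|p\|^2,$$
the system with $N=0$ has a generator that is the sum of a skew-adjoint operator and a bounded dissipative one. Hence \eqref{hyp} has a unique global mild solution, continuous in time with values in $L^2$, for all $L^2$ data \cite[Ch.~6]{pazy}. This is what we mean by a solution.

\subsection{Boundary conditions as source terms}

Suppose the original problem has the boundary condition $b(t,x,J^mu)=0$. We extend $\nu$ and $b$ smoothly into $\overline\Omega$. Different conditions on different components of $\partial\Omega$ are included through the dependence on $x$. Define
\begin{align}\label{psi}
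\psi(t,x,q)=\frac12\sum_{i=1}^d\Big(\partial_{x_i}+\sum_{|\alpha|\le m}q_{\alpha+1_i}\cdot\nabla_{q_\alpha}\Big)\big(\nu_i(x)\,|b(t,x,q)|^2\big).
\end{align}
By the chain rule and the divergence theorem,
\begin{align}\label{null}
\int_\Omega\psi(t,x,J^{m+1}v)\,dx=\frac12\|b(t,\cdot,J^mv)\|_\partial^2.
\end{align}
So a penalty for violating the boundary condition can be placed in $N$, and the hyperbolic system itself never needs a different boundary condition.

\subsection{Relaxation of the constraint}

The constants in this section do not depend on $\dim\EE$, since $G$ acts on each component separately.

\begin{lemma}\label{lem:closed}
For every $q$ in the domain of $G$ there is $v\in H^M$ with $\|q-Jv\|\le C\|Gq\|$.
\end{lemma}

\begin{proof}
We use the following decomposition. If $k\ge0$, $z\in L^2(\Omega;\real^d)$ and $\curl z\in H^k$, then
\begin{align}\label{regdec}
z=\nabla\zeta+y,\qquad\|\zeta\|_1+\|y\|_{k+1}\le C(\|z\|+\|\curl z\|_k).
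\end{align}
On the torus this is clear from Fourier series. On a domain it follows from \cite[Thm.~1.1]{cm}, which states that for each real $s$ the closed differential forms of a given degree with coefficients in $H^s(\Omega)$ are the direct sum of $dH^{s+1}$ and a finite-dimensional space of smooth forms that is independent of $s$. Indeed, taking $s=k$ gives $dz=dy_1+\vartheta$ with $y_1\in H^{k+1}$ and $\vartheta$ in the finite-dimensional space. The directness of the sum for $s=-1$ forces $\vartheta=0$. Applying the theorem with $s=0$ to $z-y_1$ gives the decomposition, and the open mapping theorem gives the bound.

We now use induction on $M$. For $M=1$ take $v=q_0$. Let $M\ge2$ and $\gamma=\|Gq\|$. The induction hypothesis, applied to $(q_{\alpha+1_i})_{|\alpha|\le M-1}$, gives $w_i\in H^{M-1}$ with
$$\|\partial^\alpha w_i-q_{\alpha+1_i}\|\le C\gamma,\qquad|\alpha|\le M-1.$$
For $|\beta|\le M-2$, both $\partial^\beta\partial_jw_i$ and $\partial^\beta\partial_iw_j$ are within $C\gamma$ of $q_{\beta+1_i+1_j}$. Hence $z=w-\nabla q_0$ satisfies $\|z\|+\|\curl z\|_{M-2}\le C\gamma$. Decompose $z$ by \eqref{regdec} and set $v=q_0+\zeta$. Then $\|v-q_0\|\le C\gamma$ and $\nabla v=w-y$ with $\|y\|_{M-1}\le C\gamma$, which proves the claim.
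\end{proof}

The next lemma says that, for small $\eta$, system \eqref{hyp} behaves like an ordinary differential equation (ODE) in $H^M$.

\begin{lemma}\label{lem:split}
Let $\epsilon\le D_\alpha\le D_{\max}$, and let $(q,p)$ solve \eqref{hyp} with $N$ replaced by some $f\in C([0,T];L^2)$. Write $q=Jv+r$, where $\ip{Dr}{J\phi}=0$ for all $\phi\in H^M$. Then $v\in C^1([0,T];H^M)$ and
\begin{gather}
\ip{DJ\partial_tv+f}{J\phi}=0\qquad\text{for all }\phi\in H^M,\label{slow}\\
\|(r,p)(t)-Z(t)(r,p)(0)\|_E\le C\eta\,\epsilon^{-1/2}\sup_{s\le t}\|f(s)\|.\label{fast}
\end{gather}
Here $Z$ is a contraction semigroup with $\|Z(t)\|\le Ce^{-ct/\eta}$. The constants $c,C>0$ depend only on $\Omega$, $M$ and $D_{\max}$.
\end{lemma}

\begin{proof}
The generator of the system with $f=0$ and its adjoint both vanish on $\ker G\times\{0\}$. So the semigroup is the identity on this subspace and leaves its $E$-orthogonal complement invariant. Let $Z$ be its restriction to the complement. Projecting Duhamel's formula onto the two subspaces gives \eqref{slow}, and it also gives \eqref{fast} once the decay of $Z$ is known, since $\|(D^{-1}f,0)\|_E\le\epsilon^{-1/2}\|f\|$.

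Write $\|r\|_D^2=\ip{Dr}{r}$. By Lemma~\ref{lem:closed}, $\|r\|_D\le C_0\|Gr\|$ for $r$ in the domain of $G$ and $D$-orthogonal to $\ker G$. Hence $G$ has closed range. Let $\Pi$ be the orthogonal projection onto that range, and let $W\pi$ be the unique such $r$ with $Gr=\Pi\pi$. Then $\|W\pi\|_D\le C_0\|\pi\|$. Along a classical trajectory of $Z$, put $\pi=\eta p$ and $I=\ip{DW\pi}{r}$. From $\eta D\partial_tr=-G^*\pi$ and $\eta\partial_t\pi=Gr-\pi$ we find
$$\frac\eta2\frac d{dt}\big(\|r\|_D^2+\|\pi\|^2\big)=-\|\pi\|^2,\qquad\eta\frac{dI}{dt}=\|r\|_D^2-I-\|\Pi\pi\|^2.$$
For $\kappa>0$ small in terms of $C_0$, the quantity $H=\frac12(\|r\|_D^2+\|\pi\|^2)-\kappa I$ is equivalent to $\|(r,p)\|_E^2$, and
$$\eta\frac{dH}{dt}\le-\frac\kappa2\|r\|_D^2-\Big(1-\kappa-\frac{\kappa C_0^2}2\Big)\|\pi\|^2\le-2cH.$$
The decay of $Z$ follows by density.
\end{proof}

\section{Stable hyperbolization of linear problems}\label{sec:linear}

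Consider the linear system
\begin{align}\label{linear}
\partial_tu=\cA u:=a(x)J^mu\quad\text{in }\Omega,\qquad Bu:=\beta(x)J^mu=0\quad\text{on }\partial\Omega,
\end{align}
with matrices $a\in L^\infty(\Omega)$ and $\beta\in C^1(\overline\Omega)$. We call \eqref{linear} \emph{well posed} if, for some $M>m$, the restriction of $\cA$ to
$$V=\{v\in H^M:Bv=0\}$$
has a closure $A$ in $L^2$ that generates a strongly continuous semigroup. There are then constants $K\ge1$ and $\omega\in\real$ with
\begin{align}\label{wp}
\|e^{tA}\|\le Ke^{\omega t},\qquad t\ge0.
\end{align}
We do not assume that $\cA$ is elliptic or dissipative, or that it has constant order or type.

For $b=\beta(x)q$, the function \eqref{psi} is a quadratic form $\frac12q\cdot\Psi(x)q$ with $\Psi$ symmetric and bounded. Let $\Gamma(x)q=(1+h\omega)q_0-h\,a(x)(q_\alpha)_{|\alpha|\le m}$. Our approximation couples $u$ to $n$ copies of \eqref{hyp}:
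\begin{subequations}\label{linhyp}
\begin{align}
(\partial_t-\sigma)u&=\frac1h\Big(\sum_{j=1}^nc_jq_0^j-u\Big),\\
\epsilon(\partial_t-\sigma)q^j+G^*p^j&=\Gamma^T(u-\Gamma q^j)-(\lambda\Psi+\delta_j)q^j,\\
\eta^2(\partial_t-\sigma)p^j-Gq^j&=-\eta p^j,
\end{align}
\end{subequations}
with $p^j_\alpha\cdot\nu=0$ on $\partial\Omega$. Here $h,\epsilon,\eta,\lambda,\delta_j,c_j$ are positive numbers with $\sum c_j=1$, and $\sigma$ is real. The energy norm of the state $U=(u,q^j,p^j)$ is
$$\|U\|_E^2=\|u\|^2+\sum_j\big(\epsilon\|q^j\|^2+\eta^2\|p^j\|^2\big).$$
The idea is that $q_0^j$ relaxes to a least-squares approximation of $(1+h\omega-hA)^{-1}u$. A single copy filters out the high frequencies of $u$. Such a filter could destabilize a problem that is well posed but not dissipative, and we prevent this by averaging over several copies.

\begin{thm}\label{thm:linear}
Let \eqref{linear} be well posed, with the bound \eqref{wp}. For each $k=1,2,\dots$ the parameters in \eqref{linhyp} can be chosen so that the following hold.
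\begin{enumerate}
\item Every solution of the $k$th system satisfies
$$\|U_k(t)\|_E\le\Big(K+\frac1k\Big)e^{\omega t}\,\|U_k(0)\|_E\qquad\text{for all }t\ge0.$$
\item If $u_k(0)=u_0\in L^2$ and $\|U_k(0)\|_E$ is bounded, then $u_k(t)\to e^{tA}u_0$ in $L^2$, uniformly on bounded time intervals.
\item If $K=1$, or if $A$ has compact resolvent, one can take $n=1$ for all $k$.
\end{enumerate}
\end{thm}

The auxiliary variables need not be prepared; they may be set to zero. Conversely, statements 1 and 2 imply \eqref{wp} by passage to the limit. So an estimate of this form is necessary for a stable, convergent hyperbolization to exist, and the constants in statement 1 are asymptotically the best possible.

\subsection{Proof of Theorem \ref{thm:linear}}

Until the last step we replace $\cA$ by $\cA-\omega$ and take $\sigma=0$. Thus $\|e^{tA}\|\le K$. For $h>0$ let $R=(1-hA)^{-1}$. By the Hille-Yosida theorem, $\|R^l\|\le K$ for all $l\ge0$.

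Let $\Lambda=1-h\cA$, regarded as a map from $H^M$ to $L^2$, so that $\Lambda v=\Gamma Jv$. Adjoints of $\Lambda$ and $B$ are taken with respect to the inner product of $H^M$. For $\delta,\lambda>0$ set
$$S_{\delta,\lambda}=\Lambda^*\Lambda+\lambda B^*B+\delta,\qquad R_{\delta,\lambda}=S_{\delta,\lambda}^{-1}\Lambda^*.$$
Then $R_{\delta,\lambda}f$ minimizes $\|\Lambda v-f\|^2+\lambda\|Bv\|_\partial^2+\delta\|v\|_M^2$ over $H^M$.

\begin{lemma}\label{lem:filter}
Fix $h$. There are self-adjoint operators $\Theta_\delta$ on $L^2$, with $0\le\Theta_\delta\le1$, that have the following properties:
\begin{enumerate}
\item $\Theta_\delta$ is compact, and $\Theta_\delta\to1$ strongly as $\delta\to0$.
\item For fixed $\delta$, $R_{\delta,\lambda}\to R\Theta_\delta$ in the operator norm of $L^2$ as $\lambda\to\infty$.
\item There are finite convex combinations $\Theta^{(i)}$ of the $\Theta_\delta$ such that $\Theta^{(i)}\to1$ strongly and $\|R\Theta^{(i)}-\Theta^{(i)}R\|\to0$.
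\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Lambda_0$ be the restriction of $\Lambda$ to $V$. Define $R_\delta=(\Lambda_0^*\Lambda_0+\delta)^{-1}\Lambda_0^*$ and
$$\Theta_\delta=\Lambda_0R_\delta=\Lambda_0\Lambda_0^*(\Lambda_0\Lambda_0^*+\delta)^{-1}.$$
Since $R\Lambda_0v=v$ for $v\in V$, we have $R_\delta=R\Theta_\delta$.

Property 1: The map $\Lambda_0$ is compact because $M>m$. Its range is dense because $V$ is a core for $A$. So $\Lambda_0\Lambda_0^*$ is compact and injective, and the spectral theorem applies.

Property 2: It suffices to show that $\|(R_{\delta,\lambda_i}-R_\delta)f_i\|\to0$ whenever $\lambda_i\to\infty$, $\|f_i\|\le1$ and $f_i\rightharpoonup f$. Let $v_i=R_{\delta,\lambda_i}f_i$. Comparison with $v=0$ gives $\lambda_i\|Bv_i\|_\partial^2+\delta\|v_i\|_M^2\le1$. So every weak limit point of $(v_i)$ in $H^M$ belongs to $V$. For $\phi\in V$ we have
$$\ip{\Lambda v_i-f_i}{\Lambda\phi}+\delta\ip{Jv_i}{J\phi}=0,$$
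and this identifies each limit point as $R_\delta f$. Thus $v_i-R_\delta f_i\rightharpoonup0$ in $H^M$, and Rellich's theorem gives convergence in $L^2$.

Property 3: The commutators $R\Theta_\delta-\Theta_\delta R$ are compact, are uniformly bounded, and tend to zero strongly. The dual of the Banach space of compact operators is the trace class, so they tend to zero weakly in that space. By Mazur's theorem, some convex combination of those with $\delta\le1/i$ has norm at most $1/i$. Let $\Theta^{(i)}$ be the corresponding combination of the $\Theta_\delta$. (This is the argument of \cite{arveson,ap}.)
\end{proof}

We can now prove the theorem.

\begin{proof}[Proof of Theorem \ref{thm:linear}]
Fix a dense sequence $f_1,f_2,\dots$ in $L^2$, and fix $k$. Call a bounded operator $A'$ \emph{admissible} if
$$\max_{0\le t\le k}\|e^{tA'}\|<K+\frac1k,\qquad\max_{0\le t\le k}\ \max_{l\le k}\|(e^{tA'}-e^{tA})f_l\|<\frac1k.$$
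This is an open condition in the operator norm. We choose the parameters one after another. Constants may depend on $k$ and on the parameters already chosen.

\emph{Choice of $h$.} The Yosida approximation $A_h=(R-1)/h$ satisfies $\|e^{tA_h}\|\le K$, and $e^{tA_h}\to e^{tA}$ strongly, uniformly on bounded intervals \cite[Ch.~1]{pazy}. Fix $h$ so that $A_h$ is admissible.

\emph{Choice of $n$, $c_j$, $\delta_j$.} With $\Theta=\Theta^{(i)}$ we have
$$e^{t(R\Theta-1)/h}=e^{-t/h}\sum_{l\ge0}\frac{(t/h)^l}{l!}(R\Theta)^l,\qquad\|(R\Theta)^l\|\le K^l.$$
For each fixed $l$, Lemma~\ref{lem:filter} shows that $(R\Theta)^l\to R^l$ strongly and $\|(R\Theta)^l-R^l\Theta^l\|\to0$ as $i\to\infty$. Also $\|R^l\Theta^l\|\le K$. By dominated convergence in the series, $(R\Theta-1)/h$ is admissible for large $i$. Fix such a $\Theta=\sum_{j=1}^nc_j\Theta_{\delta_j}$.

If $K=1$, then $\|R\Theta_\delta\|\le1$. If $R$ is compact, then $R\Theta_\delta\to R$ in norm. In either case a single $\Theta_\delta$ with $\delta$ small will do, which accounts for statement 3.

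\emph{Choice of $\lambda$.} By Lemma~\ref{lem:filter}, we can fix $\lambda$ so large that
$$A_*=\frac1h\Big(\sum_jc_jR_{\delta_j,\lambda}-1\Big)$$
is admissible. Write $S_j=S_{\delta_j,\lambda}$. This operator is self-adjoint on $H^M$, and $S_j\ge\delta_j$.

\emph{Choice of $\epsilon$.} Consider the ODE
\begin{align}\label{reduced}
u'=\frac1h\Big(\sum_jc_jv_j-u\Big),\qquad\epsilon v_j'=-S_jv_j+\Lambda^*u,
\end{align}
with data such that $\|u\|^2+\epsilon\sum\|v_j\|_M^2\le1$. Duhamel's formula gives
$$\|v_j(t)-e^{-tS_j/\epsilon}v_j(0)\|_M\le C\sup_{s\le t}\|u(s)\|,$$
and a direct computation gives
$$\frac d{dt}\Big(u+\frac\epsilon h\sum_jc_jS_j^{-1}v_j\Big)=A_*u.$$
The first relation shows that $\epsilon\|v_j(t)\|_M\le\epsilon^{1/2}+C\epsilon\sup_{s\le t}\|u(s)\|$. Integrating the second and using Gronwall's inequality, we find that for small $\epsilon$ the function $u$ is bounded on $[0,k]$ and $u(t)=e^{tA_*}u(0)+\order(\epsilon^{1/2})$. Therefore, in the weighted norm above and uniformly on $[0,k]$, the solution operator of \eqref{reduced} is within $\order(\epsilon^{1/2})$ of the block diagonal operator with blocks $e^{tA_*}$ and $e^{-tS_j/\epsilon}$. The latter blocks are contractions. Fix $\epsilon\le1$ so small that this solution operator has norm strictly less than $K+1/k$ on $[0,k]$, and its $u$ component is within $1/(2k)$ of $e^{tA_*}u(0)$.

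\emph{Choice of $\eta$.} The generator of \eqref{linhyp} is the generator of a contraction semigroup plus an operator that is bounded independently of $\eta$. So solutions with $\|U(0)\|_E\le1$ are bounded on $[0,k]$, uniformly in $\eta$. Write $q^j=Jv_j+r_j$ as in Lemma~\ref{lem:split}. Then
$$(r_j,p^j)(t)=Z(t)(r_j,p^j)(0)+\order(\eta),\qquad\int_0^k\|r_j\|\,dt=\order(\eta).$$
By \eqref{slow} and \eqref{null}, $(u,v_j)$ satisfies \eqref{reduced} with a forcing term of size $\order(\sum\|r_j\|)$. The splitting is $E$-orthogonal. So the solution operator of \eqref{linhyp} is within $\order(\eta)$ of a block diagonal operator whose blocks are the solution operator of \eqref{reduced} and $n$ copies of the contraction $Z(t)$. For small $\eta$ we obtain, for $0\le t\le k$,
\begin{align}\label{onk}
\|U(t)\|_E\le\Big(K+\frac1k\Big)\|U(0)\|_E,\qquad\|u(t)-e^{tA_*}u(0)\|\le\frac1k\|U(0)\|_E.
\end{align}

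\emph{Choice of $\sigma$.} Iterating \eqref{onk} gives $\|U(t)\|_E\le(K+1/k)(K+1)^{t/k}\|U(0)\|_E$ for all $t\ge0$. The parameter $\sigma$ simply multiplies the solution by $e^{\sigma t}$. Taking $\sigma=\omega-k^{-1}\log(K+1)$ gives statement 1. By admissibility and the density of the $f_l$, the operators $e^{tA_*}$ converge strongly to $e^{tA}$ as $k\to\infty$, uniformly on bounded intervals. Since $\sigma\to\omega$, statement 2 follows from \eqref{onk} on undoing the shift by $\omega$.
\end{proof}

\section{Accuracy of the approximation for nonlinear problems}\label{sec:nonlinear}

Let $\cJ^mu$ denote the list of all derivatives of $u$ in $t$ and $x$ of order at most $m$. We consider the general problem
\begin{align}\label{general}
\cF(t,x,\cJ^mu)=0\quad\text{in }Q_T,\qquad b(t,x,\cJ^mu)=0\quad\text{on }\Sigma_T,
\end{align}
where $Q_t=(0,t)\times\Omega$ and $\Sigma_t=(0,t)\times\partial\Omega$. This form allows mixed derivatives, any order in time, and differential constraints. Let $u\in C^\infty(\overline Q_T)$ be a solution. We assume that $\cF$ and $b$ are smooth for $(t,x)\in\overline Q_T$ and for the last argument in an open set containing the values of $\cJ^mu$.

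Let $L$ and $B$ be the linearizations of $\cF$ and $b$ at $u$. We call $u$ \emph{linearly stable} if there are a constant $K$ and an integer $\ell\ge1$ such that
\begin{align}\label{stable}
\|e\|_{L^2(Q_t)}\le K\big(\|Le\|_{H^\ell(Q_t)}+\|Be\|_{H^\ell(\Sigma_t)}\big)
\end{align}
for all $0<t\le T$ and all smooth $e$ that vanish near the initial time. Any finite loss of derivatives is permitted, and it does not matter how the estimate was obtained.

Since \eqref{stable} involves a whole time interval, we use auxiliary variables that retain a memory of the past. Put $M=8(\ell+m+d+2)$, and let
$$u^\flat(t,x)=\sum_{j<M}\frac{t^j}{j!}\,\partial_t^ju(0,x).$$
This function plays the role of the initial data. For an equation $\partial_tu=F(t,x,J^mu)$ it is computed from $u(0,\cdot)$ by differentiating the equation. Let $\EE_n$ be the space of vector-valued polynomials $s^MP(s)$ with $\deg P<n$, with the norm $\|\partial_s^M\cdot\|_{L^2(0,T)}$. We use \eqref{hyp} with $\EE=\EE_n$. Thus each $q_\alpha(t,x)$ is a polynomial in $s$, represented by finitely many coefficients. It is meant to approximate $\partial^\alpha(u-u^\flat)(s,x)$ for $s\le t$.

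Define $\psi$ by \eqref{psi}, treating the time derivatives of $u$ as additional components. Let $\chi$ be a smooth cutoff function, compactly supported in the region where $\cF$ and $b$ are smooth and equal to one near the values of $\cJ^{m+1}u$. Set
\begin{align}
\rho(s,x,z)&=\chi(z)\Big(\frac12|\cF(s,x,z)|^2+\psi(s,x,z)\Big),\notag\\
N(t,x,q)&=\nabla_q\int_0^t\rho\Big(s,x,\ \cJ^{m+1}u^\flat(s,x)+\big(\partial_s^jq_\alpha(s)\big)_{j+|\alpha|\le m+1}\Big)\,ds.\label{Ngen}
\end{align}
The gradient is taken with respect to the inner product of $\EE_n$. Evaluation of $\partial_s^j$ at a point is bounded on $\EE_n$ uniformly in $n$ for $j<M$. Hence $N$ is bounded and Lipschitz in $q$, uniformly in $n$. At time $t$ it uses only the initial data and the form of the equations up to time $t$. The solution $u$ enters otherwise only through $T$, $M$ and the support of the cutoff.

\begin{thm}\label{thm:general}
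Let $u$ be a smooth, linearly stable solution of \eqref{general}, and fix any $\theta>0$. Let $(q,p)$ be the solution of \eqref{hyp}, \eqref{Ngen} with zero initial data and
$$D_\alpha=\tau,\qquad\eta=\tau^2,\qquad n=\lceil\tau^{-\theta}\rceil.$$
Then $u^\tau(t,x)=u^\flat(t,x)+q_0(t,x)|_{s=t}$ satisfies, as $\tau\to0$,
$$\sup_{0\le t\le T}\|u^\tau(t)-u(t)\|=\order(\tau^{3/16}).$$
\end{thm}

The proof gives the same bound for the approximations of all derivatives of order at most $m+1$ that are furnished by $\partial_s^jq_\alpha|_{s=t}$.

\subsection{Proof of Theorem \ref{thm:general}}

Let $\cX$ be the Hilbert space of functions $e(s,x)$ with $\partial^\alpha e\in H^M(0,T;L^2)$ for $|\alpha|\le M$ and $\partial_s^je(0,\cdot)=0$ for $j<M$. Its norm is given by
$$\|e\|_\cX^2=\sum_{|\alpha|\le M}\|\partial_s^M\partial^\alpha e\|_{L^2(Q_T)}^2.$$
It embeds in $H^M(Q_T)$, and hence in $C^{m+2}(\overline Q_T)$. The space $\cX_n=H^M(\Omega;\EE_n)$ is a closed subspace of $\cX$. Write $\cL e=(Le,Be)$, and let $|\cdot|_t$ and $(\cdot,\cdot)_t$ be the norm and inner product of $L^2(Q_t)\times L^2(\Sigma_t)$.

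\begin{lemma}\label{lem:holder}
For all $e\in\cX$ and $0<t\le T$,
$$\|e\|_{C^{m+1}(\overline Q_t)}\le C\,|\cL e|_t^{3/4}\,\|e\|_\cX^{1/4},$$
with $C$ independent of $t$.
\end{lemma}

\begin{proof}
Translation in time and smoothing show that \eqref{stable} holds for $e\in\cX$. Extend $e$, $Le$ and $Be$ by zero to $-1<s<0$. This preserves their Sobolev regularity, and the interpolation and embedding inequalities on $(-1,t)\times\Omega$ and $(-1,t)\times\partial\Omega$ have constants independent of $t\in[0,T]$.

The $H^{M-m-1}$ norms of $Le$ and $Be$ are at most $C\|e\|_\cX$, and $\ell\le(M-m-1)/8$. So \eqref{stable} and interpolation give
$$\|e\|_{L^2(Q_t)}\le C|\cL e|_t^{7/8}\|e\|_\cX^{1/8}.$$
Next, $H^{m+d+2}\subset C^{m+1}$ and $m+d+2\le M/8$, so
$$\|e\|_{C^{m+1}(\overline Q_t)}\le C\|e\|_{L^2(Q_t)}^{7/8}\|e\|_\cX^{1/8}.$$
The result follows because $(7/8)^2>3/4$ and $|\cL e|_t\le C\|e\|_\cX$.
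\end{proof}

For $v\in\cX$ define
$$\Phi_t(v)=\int_{Q_t}\rho\big(s,x,\cJ^{m+1}(u^\flat+v)\big)\,dx\,ds.$$
This functional is continuously differentiable in $(t,v)$. Because of the cutoff, $\partial_t\Phi_t$ and the derivative $\Phi_t'$ with respect to $v$ are bounded on $[0,T]\times\cX$. Let $\bar v=u-u^\flat\in\cX$.

\begin{lemma}\label{lem:cone}
For each $\xi_*>0$ there are $y_*>0$ and $C$ with the following property. If $e=v-\bar v$ satisfies $\|e\|_\cX\le\xi_*$ and $y:=\|e\|_{C^{m+1}(\overline Q_t)}\le y_*$, then
$$\Phi_t'(v)e\ge\Phi_t(v)\ge0,\qquad y\le C\,\Phi_t(v)^{3/8}.$$
\end{lemma}

\begin{proof}
Let $\cR$ be the pair $(\cF,b)$ evaluated at $u+e$, and let $\cR'$ be the linearization there. For small $y_*$ the cutoff is inactive on $Q_t$. Then \eqref{null} gives $\Phi_t(v)=\frac12|\cR|_t^2$ and $\Phi_t'(v)e=(\cR,\cR'e)_t$. By Taylor's theorem and Lemma~\ref{lem:holder},
$$|\cR-\cL e|_t+|\cR'e-\cL e|_t\le Cy^2\le Cy_*^{2/3}\xi_*^{1/3}|\cL e|_t.$$
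Choose $y_*$ so that the right side is at most $\frac15|\cL e|_t$. Then $|\cL e|_t\le\frac54|\cR|_t$ and $|\cR'e-\cR|_t\le\frac12|\cR|_t$. The second inequality gives $(\cR,\cR'e)_t\ge\frac12|\cR|_t^2$. The first, together with Lemma~\ref{lem:holder}, gives the bound on $y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Write $q=Jv+r$ as in Lemma~\ref{lem:split}, so that $v(t)\in\cX_n$ and $v(0)=0$. Since $N$ is bounded, \eqref{fast} gives $\|r\|\le C\eta/\tau=C\tau$. For $\phi\in\cX_n$ we have $\ip{N(t,\cdot,Jv)}{J\phi}=\Phi_t'(v)\phi$. Since $N$ is Lipschitz, \eqref{slow} becomes
\begin{align}\label{flow}
\tau(\partial_tv,\phi)_\cX+\Phi_t'(v)\phi=(g,\phi)_\cX\quad\text{for all }\phi\in\cX_n,\qquad\|g\|_\cX\le C\tau.
\end{align}
Let $\bar v_n$ be the orthogonal projection of $\bar v$ onto $\cX_n$. It is obtained by truncating the Legendre series of $\partial_s^Mu$ on $[0,T]$. As $u$ is smooth, $\|\bar v-\bar v_n\|_\cX$ decays faster than any power of $n$, and so it is $\order(\tau)$.

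Put $e(t)=v(t)-\bar v$, $\xi(t)=\|e(t)\|_\cX$ and $y(t)=\|e(t)\|_{C^{m+1}(\overline Q_t)}$. The functions $\xi$ and $y$ are continuous, with $\xi(0)=\|\bar v\|_\cX$ and $y(0)=0$. In \eqref{flow} take $\phi=v-\bar v_n$, which is the projection of $e$ onto $\cX_n$. This gives
\begin{align}\label{first}
\frac\tau2\frac d{dt}\xi^2+\Phi_t'(v)e\le C_1\tau(1+\xi).
\end{align}
Taking instead $\phi=\partial_tv$ gives $\Phi_t'(v)\partial_tv\le\|g\|_\cX^2/(4\tau)$. Hence $\varphi(t)=\Phi_t(v(t))$ satisfies
\begin{align}\label{second}
\varphi(0)=0,\qquad\varphi'(t)\le C_2.
\end{align}
The constants $C_1$ and $C_2$ are independent of $\tau\le1$, and both inequalities hold on all of $[0,T]$.

Choose $\xi_*$ so that $\xi_*-1$ bounds, on $[0,T]$, every function with $\xi(0)=\|\bar v\|_\cX$ and $\frac12(\xi^2)'\le C_1(1+\xi)$. Take $y_*$ from Lemma~\ref{lem:cone}. Let $[0,t_*]$ be the largest subinterval of $[0,T]$ starting at $0$ on which $\xi\le\xi_*$ and $y\le y_*$. On this interval, Lemma~\ref{lem:cone} and \eqref{first} give
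$$\xi\le\xi_*-1,\qquad\varphi\ge0,\qquad\int_0^{t_*}\varphi\,dt\le C\tau.$$
Let $t_1\le t_*$. By \eqref{second}, we have $\varphi(t_1)\le C_2t_1$ and $\varphi(t)\ge\varphi(t_1)-C_2(t_1-t)$ for $t\le t_1$. The integral of $\varphi$ is therefore at least $\varphi(t_1)^2/(2C_2)$. It follows that $\varphi\le C\tau^{1/2}$ on $[0,t_*]$, and Lemma~\ref{lem:cone} yields $y\le C\tau^{3/16}$. For small $\tau$ this is less than $y_*$, so $t_*=T$.

Finally, $u^\tau(t)-u(t)=(e(t)+r_0(t))|_{s=t}$. Its $L^2$ norm is at most $C(y(t)+\|r(t)\|)=\order(\tau^{3/16})$.
\end{proof}

\subsection{A hyperbolization of fixed size}

If the linearized problem has an energy inequality, then no memory variables are needed. Let $\mu_\alpha\ge0$ be constants, with $\mu_0=1$ and $\mu_\alpha=0$ for $|\alpha|>m$. Consider
\begin{align}\label{evol}
\sum_\alpha\mu_\alpha\ip{\partial^\alpha\partial_tu}{\partial^\alpha\phi}=\ip{F(t,x,J^mu)}{\phi}\quad\text{for all }\phi\in H^m,\qquad b(t,x,J^mu)=0\quad\text{on }\partial\Omega.
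\end{align}
When $\mu_\alpha=0$ for all $\alpha\ne0$, this is the equation $\partial_tu=F$. The other weights allow for mixed derivatives. Fix integers $\ell>m+1+d/2$ and $M\ge6\ell$. Let $u\in C^1([0,T];H^M)$ be a solution, with $F$ and $b$ smooth as before, and let $\cA(t)$ and $B(t)$ be their linearizations at $u$. We assume that
\begin{align}\label{energy}
\ip{\cA(t)e}{e}\le K\sum_\alpha\mu_\alpha\|\partial^\alpha e\|^2+K\|B(t)e\|_\partial\,\|e\|_\ell\qquad\text{for all }e\in H^M,\ t\in[0,T].
\end{align}
This is the inequality that integration by parts produces when the boundary conditions are dissipative.

Let $\widehat F$ have $F$ in the position $\alpha=0$ and zeros elsewhere. Let $\chi$ be a cutoff in $(q_\alpha)_{|\alpha|\le m+1}$, equal to one near the values of $J^{m+1}u$. We use \eqref{hyp} with
\begin{align}\label{Nen}
D_\alpha=\mu_\alpha+\tau^2,\qquad\eta=\tau^4,\qquad N=\chi\,\big(-\widehat F+\tau^{-1/3}\nabla_q\psi\big).
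\end{align}

\begin{thm}\label{thm:energy}
Assume \eqref{energy}, and let $(q,p)$ solve \eqref{hyp}, \eqref{Nen}. Suppose that $\|(q-Ju,p)\|_E\le\tau$ at $t=0$, as is the case for the data $q=Ju(0)$, $p=0$. Then
$$\sup_{0\le t\le T}\|(q-Ju,p)(t)\|_E=\order(\tau).$$
In particular, $\sup_t\|q_0(t)-u(t)\|=\order(\tau)$.
\end{thm}

\begin{proof}
Let $\lambda=\tau^{-1/3}$. The function $N$ involves only the components with $|\alpha|\le m+1$. It is bounded by $C\lambda$, as are its first two derivatives in $q$. Write $q=Jv+r$ as in Lemma~\ref{lem:split}, with $\epsilon=\tau^2$. Then
\begin{align}\label{rbound}
\|(r,p)(t)\|_E\le C\tau e^{-ct/\eta}+C\tau^{8/3},\qquad\int_0^T\|r\|\,dt\le C\tau^{5/3}.
\end{align}
Put $e=v-u$ and $y^2=\ip{DJe}{Je}=\sum\mu_\alpha\|\partial^\alpha e\|^2+\tau^2\|e\|_M^2$. By orthogonality $y(0)\le\tau$. By interpolation,
\begin{align}\label{interp}
\|e\|_\ell\le C\|e\|^{5/6}\|e\|_M^{1/6}\le C\tau^{-1/6}y.
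\end{align}

Since $b$ vanishes at $u$, the first variation of \eqref{null} at $u$ is zero and its second variation is $\|Be\|_\partial^2$. Therefore
$$\ip{DJ\partial_tu+N(Ju)}{J\phi}=\tau^2\ip{J\partial_tu}{J\phi}\qquad\text{for all }\phi\in H^M.$$
For the same reason, and by \eqref{energy}, Young's inequality and \eqref{interp},
$$\ip{N'(Ju)Je}{Je}=-\ip{\cA e}{e}+\lambda\|Be\|_\partial^2\ge-Ky^2-\frac{K^2}{4\lambda}\|e\|_\ell^2\ge-Cy^2.$$
Subtract the equation for $u$ from \eqref{slow} and take $\phi=e$. Three further terms must be estimated:
\begin{align*}
|\ip{N(Jv)-N(Ju)-N'(Ju)Je}{Je}|&\le C\lambda\|e\|_\ell^3\le C\tau^{-5/6}y^3,\\
|\ip{N(q)-N(Jv)}{Je}|&\le C\lambda\|r\|\,\|e\|_\ell\le C\tau^{-1/2}\|r\|\,y,\\
\tau^2|\ip{J\partial_tu}{Je}|&\le C\tau y.
\end{align*}
In the first line we used $H^\ell\subset C^{m+1}$. Altogether,
$$\frac12\frac d{dt}y^2\le Cy\big(y+\tau+\tau^{-1/2}\|r\|+\tau^{-5/6}y^2\big).$$
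As long as $y\le\tau^{5/6}$, Gronwall's inequality and \eqref{rbound} give $y\le C\tau$. For small $\tau$ this bound therefore holds on all of $[0,T]$. The result follows from $\|(q-Ju,p)\|_E^2=y^2+\|(r,p)\|_E^2$.
\end{proof}

\section{Examples}\label{sec:examples}

In this section we check the hypotheses for some familiar problems. For the nonlinear ones, a smooth solution on $[0,T]$ is taken as given.

\subsection{Linear Problems without an Energy Inequality}\label{sec:ex-linear}

We return to \eqref{fourth}. For $z\ne0$ with $\operatorname{Re}z\ge0$, the decaying solutions of $ze+\partial_x^4e=0$ on the half-line are spanned by $e^{\mu x}$ and $e^{i\mu x}$, for a suitable root $\mu$ of $\mu^4=-z$. The determinant of the boundary conditions is $(i^3-1)\mu^3\ne0$. By Agmon's resolvent estimate \cite{agmon}, $-\partial_x^4$ with domain $H^4\cap\ker B$ generates an analytic semigroup on $L^2$. Its resolvent is compact, and $H^5\cap\ker B$ is a core. So Theorem~\ref{thm:linear} applies with $M=5$ and $n=1$. The same reasoning applies to any parabolic problem with smooth coefficients and normal boundary conditions that satisfy Agmon's condition.

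\subsection{The KdV, KS, NLS and Camassa-Holm Equations}

Theorem~\ref{thm:energy} covers all of the nonlinear equations considered in \cite{kb}. For the KdV equation $\partial_tu=-u\partial_xu-\partial_x^3u$ on $(0,1)$, prescribe $u$ at both ends and $\partial_xu$ at $x=1$. Then
$$\ip{\cA e}{e}=-\frac12\int_0^1e^2\,\partial_xu\,dx-\Big[\frac12ue^2+e\,\partial_x^2e-\frac12(\partial_xe)^2\Big]_0^1.$$
The term $-\frac12(\partial_xe(0))^2$ has a good sign, and every other boundary term contains a component of $Be$ as a factor. This is \eqref{energy}.

For the KS equation with $u$ and $\partial_xu$ prescribed at both ends, every boundary term contains such a factor, and $\|e\|\,\|\partial_x^2e\|$ is absorbed by $-\|\partial_x^2e\|^2$. For the NLS equation on any smooth bounded domain, the only boundary term is $\operatorname{Re}\int_{\partial\Omega}i\bar e\,\partial_\nu e$, so either Dirichlet or Neumann data may be given. For the periodic Camassa-Holm equation, take $\mu_0=\mu_1=1$ and $F=-3u\partial_xu+2\partial_xu\,\partial_x^2u+u\partial_x^3u$. Integration by parts gives $\ip{\cA e}{e}\le C\|e\|_1^2$.

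\subsection{Nonlinear Boundary Conditions}

Consider the mean curvature flow of a graph with a prescribed contact angle $\vartheta$:
$$\partial_tu=w\,\dv\frac{\nabla u}w,\qquad\frac{\nu\cdot\nabla u}w=\cos\vartheta\quad\text{on }\partial\Omega,\qquad w=\sqrt{1+|\nabla u|^2}.$$
Let $P$ be the Jacobian of $\nabla u/w$ with respect to $\nabla u$, which is positive definite. Then $Be=\nu\cdot P\nabla e$, and $\cA e$ equals $w\dv(P\nabla e)$ plus a first-order term. So
$$\ip{\cA e}{e}\le-c\|\nabla e\|^2+C\|\nabla e\|\,\|e\|+C\|Be\|_\partial\|e\|_\partial,$$
and Theorem~\ref{thm:energy} applies.

\subsection{Quasilinear and Fully Nonlinear Systems}

Consider the Euler-Korteweg system on the torus, with $\varrho>0$ and a constant $\kappa>0$:
$$\partial_t\varrho+\dv(\varrho w)=0,\qquad\partial_tw+w\cdot\nabla w+\nabla g(\varrho)=\kappa\nabla\Delta\varrho.$$
For a perturbation $(\varrho_1,w_1)$, differentiate $\int(\varrho_1^2+\kappa|\nabla\varrho_1|^2+\varrho|w_1|^2)\,dx$ in time. The two terms containing $\Delta\varrho_1\,\dv(\varrho w_1)$ cancel. After integration by parts, the remaining terms are bounded by the same quantity and the $H^1$ norm of the forcing. So \eqref{stable} holds with $\ell=1$, and Theorem~\ref{thm:general} applies.

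Estimate \eqref{stable} is also a consequence of the classical $L^2$ theory in two broad settings: parabolic systems of any order with boundary conditions satisfying the complementing condition \cite{av}, and strictly hyperbolic systems with a noncharacteristic boundary and the uniform Kreiss condition \cite{kreiss}. Theorem~\ref{thm:general} thus applies to every smooth solution of a fully nonlinear problem whose linearization is of one of these types.

\section{Discussion}\label{sec:discussion}

We have shown that the existence of a hyperbolization does not depend on the order of an equation, on its type, or on the presence of an energy. For linear problems, well-posedness is all that is required, and the approximations can be made as stable as the problem itself. For smooth solutions of nonlinear problems, a linearized estimate with finite loss of derivatives suffices. In each case the solution is a limit of solutions of acoustic systems with algebraic coupling, so that it can be approximated to any accuracy by a model with finite speed of propagation.

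The generality has a cost. The parameters in Theorem~\ref{thm:linear} are not explicit. The systems in Theorems~\ref{thm:general} and \ref{thm:energy} have large characteristic speeds, $\tau^{-5/2}$ and $\tau^{-5}$, and many more variables than systems designed for a particular equation. Several questions remain open:
\begin{itemize}
\item whether the number of variables in Theorems~\ref{thm:linear} and \ref{thm:general} can always be kept fixed;
\item how small the characteristic speeds can be made, for a given accuracy, when boundaries are present;
\item whether a Hamiltonian structure can be preserved at this level of generality;
\item what can be proved for nonlinear boundary value problems after singularities form.
\end{itemize}

\end{document}
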